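\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\ba}{\bar\alpha}
\newcommand{\jb}[1]{\langle #1\rangle}
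\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Hydrostatic approximation without Gevrey regularity]{Hydrostatic approximation for the Navier--Stokes equations in a thin domain without Gevrey regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convex solution of class $C^{15}$ of the hydrostatic Navier--Stokes/Prandtl system is the limit, at rate $\e^2$ and on its whole time interval, of Navier--Stokes flows in a no-slip channel of width $\e$. It suffices to remove the frequencies $|k|>\e^{-2/7}$ from the initial data. More generally, the limit holds for data bounded in a space with the Fourier weight $\exp(\rho\min\{\e^{2/7}|k|,\e^{-4/7}\})$, which includes unfiltered Gevrey $3/2$ data.
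\end{abstract}
\maketitle

\section{Introduction}

We study a viscous incompressible fluid in the channel $\T\times(0,\e)$, with viscosity $\e^2$:
\[
\pa_t\mathbf u+\mathbf u\cdot\nabla\mathbf u-\e^2\Delta\mathbf u+\nabla P=-\gamma e_1,\qquad \operatorname{div}\mathbf u=0,\qquad \mathbf u|_{y=0,\e}=0 .
\]
The pressure $P$ is periodic, and the constant $\gamma$ is the imposed mean pressure gradient. Put $\mathbf u=(u^\e,\e v^\e)(t,x,y/\e)$, $P=p^\e(t,x,y/\e)$ and $\Delta_\e=\e^2\pa_x^2+\pa_y^2$. In $\cS=\T\times(0,1)$ we obtain
\begin{equation}\label{ANS}
\left\{\begin{aligned}
&\pa_tu^\e+u^\e\pa_xu^\e+v^\e\pa_yu^\e-\Delta_\e u^\e+\pa_xp^\e=-\gamma,\\
&\e^2(\pa_tv^\e+u^\e\pa_xv^\e+v^\e\pa_yv^\e-\Delta_\e v^\e)+\pa_yp^\e=0,\\
&\pa_xu^\e+\pa_yv^\e=0,\qquad (u^\e,v^\e)|_{y=0,1}=0,\qquad (u^\e,v^\e)|_{t=0}=(u_0^\e,v_0^\e).
\end{aligned}\right.
\end{equation}
Its formal limit is the hydrostatic Navier--Stokes/Prandtl system
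\begin{equation}\label{HNS}
\left\{\begin{aligned}
&\pa_tu^p+u^p\pa_xu^p+v^p\pa_yu^p-\pa_y^2u^p+\pa_xp^p=-\gamma,\qquad \pa_yp^p=0,\\
&\pa_xu^p+\pa_yv^p=0,\qquad (u^p,v^p)|_{y=0,1}=0,\qquad (u^p,v^p)|_{t=0}=(u_0,v_0).
\end{aligned}\right.
\end{equation}
On the walls $\pa_y^2u^p=\pa_xp^p+\gamma$. Hence a flow which is strictly convex up to the walls has $\gamma>0$, and we understand the results on convex flows quoted below in this sense.

For general profiles the linearization of \eqref{HNS} is ill-posed in Sobolev spaces \cite{Re}. Paicu, Zhang and Zhang \cite{PZZ} justified the limit for small analytic data. For convex data, G\'erard-Varet, Masmoudi and Vicol \cite{GMV} solved \eqref{HNS} in the Gevrey class $9/8$, and Wang, Wang and Zhang \cite{WWZ} proved the limit in that class, with rate $\e^2$. Wang and Wang \cite{WW} then reached the class $3/2$ for short times; see \cite{GIM} for linearized well-posedness in the same class. The index $3/2$ corresponds to Tollmien--Schlichting waves \cite{GGN}, which grow in \eqref{ANS} at the rate $|k|^{2/3}$ when $|k|\approx\e^{-6/7}$.

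For a given $\e$, however, these waves occupy only a band of frequencies, and the band moves to infinity as $\e\to0$. We show that it imposes no Gevrey condition on the limit flow. The condition falls on the Navier--Stokes data alone, and is expressed by
\[
\Phi_\e(k)=\min\{\e^{2/7}|k|,\ \e^{-4/7}\},\qquad
\|f\|_{X^r_\rho}=\|\jb{D}^re^{\rho\Phi_\e(D)}f\|_{L^2(\cS)},\qquad D=-i\pa_x .
\]
We have $\Phi_\e(k)\le|k|^{2/3}$, with equality at $|k|=K_\e:=\e^{-6/7}$, and $\Phi_\e(k)\to0$ for every fixed $k$.

We first record that \eqref{HNS} has convex solutions for data of finite regularity. Eliminating $v^p$ and $p^p$ turns it into $\pa_tu=\mathfrak F(u)$, where
\[
\mathfrak F(u)=\mathfrak G(u)-P_{\ne}\int_0^1\mathfrak G(u)\,dy-\gamma,\qquad
\mathfrak G(u)=\pa_y^2u-u\pa_xu+\pa_yu\int_0^y\pa_xu\,dy',
\]
and $P_{\ne}$ removes the mean in $x$. Let $u_j$ be the value of $\pa_t^ju|_{t=0}$ computed formally from this equation. We assume
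\begin{equation}\label{data}
\pa_x\int_0^1u_0\,dy=0,\qquad \pa_y^2u_0\ge2\delta_0>0,\qquad u_j|_{y=0,1}=0\quad(0\le j\le J).
\end{equation}

\begin{theorem}\label{thm:exist}
There is an absolute integer $J$ with the following property. If $u_0\in H^{4J}(\cS)$ satisfies \eqref{data}, then for some $T>0$ the system \eqref{HNS} has a unique solution $u^p\in C^{15}([0,T]\times\bar\cS)$ with $\pa_y^2u^p\ge\delta_0$.
\end{theorem}

Our main result applies to any such solution, with $T$ arbitrary. We write $\om^\e=\pa_yu^\e-\e^2\pa_xv^\e$.

\begin{theorem}\label{thm:main}
Let $u^p\in C^{15}([0,T]\times\bar\cS)$ solve \eqref{HNS}, with $\pa_y^2u^p\ge\delta_0>0$. There is $A>0$, depending only on $T$, $\delta_0$ and $\|u^p\|_{C^{15}}$, and for each $M_0$ there are $\e_0,C>0$, such that the following holds. Let $0<\e\le\e_0$ and $0<T_1\le T$. Let $(u_0^\e,v_0^\e)\in H^1(\cS)$ be divergence free and vanish on the walls, and suppose that
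\begin{equation}\label{hyp}
\|\om_0^\e-\pa_yu_0\|_{X^3_0}\le M_0\e^2,\qquad \|\om_0^\e\|_{X^{11}_{AT_1}}\le M_0 .
\end{equation}
Then the solution of \eqref{ANS} satisfies
\begin{equation}\label{rate}
\sup_{0\le t\le T_1}\Big(\|(u^\e-u^p,\e v^\e-\e v^p)\|_{L^2\cap L^\infty}+\|\om^\e-\pa_yu^p\|_{X^1_0}\Big)\le C\e^2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $u^p$ be as in Theorem \ref{thm:main}. For small $\e$, \eqref{rate} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $(u^\e_0,v^\e_0)$ is the Fourier truncation of $(u_0,v_0)$ to $|k|\le\e^{-2/7}$, and $T_1=T$.
\item[(ii)] $(u^\e_0,v^\e_0)=(u_0,v_0)$ and $e^{\tau_0\jb D^\sigma}\pa_yu_0\in L^2$ for some $\tau_0>0$. Here $T_1=T$ if $\sigma>\frac23$, and $T_1=\min\{T,\tau_0/(2A)\}$ if $\sigma=\frac23$.
\item[(iii)] $(u^\e_0,v^\e_0)=(u_0,v_0)$ and $T_1=\frac{6}{7A}\e^{4/7}|\log\e|$.
\end{enumerate}
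\end{corollary}

\begin{remark}
Case (i) removes the Gevrey hypothesis of \cite{WWZ,WW}, at the price of changing the data by $O(\e^2)$, which is the size of the error itself. Case (ii) recovers their range of $\sigma$. For $\sigma>\frac23$ it extends the limit to the whole interval on which $u^p$ stays regular and convex. We do require more derivatives in $y$, and more compatibility conditions, than those papers. Remark \ref{rem:data} shows that \eqref{data} admits data which are not Gevrey.
\end{remark}

\begin{remark}
The weight is optimal among concave weights, in the following linear sense. By \cite{GGN}, the linearization of \eqref{ANS} at the Poiseuille flow has an eigenvalue of real part $\gtrsim\e^{-4/7}$ at a frequency $k\approx K_\e$. Suppose that $\Psi_\e\ge0$ is concave on $[0,\infty)$, and that for fixed $t>0$ and $N$ all linearized solutions obey $\|\om(t)\|_{L^2}\le\e^{-N}\|\jb D^Ne^{\Psi_\e(|D|)}\om(0)\|_{L^2}$. Then $\Psi_\e(k)\gtrsim t\e^{-4/7}$ at that frequency, and concavity gives $\Psi_\e\gtrsim t\Phi_\e$ everywhere. We do not prove a nonlinear instability, and we make no claim on a fixed time interval for unfiltered data with $\sigma<\frac23$.
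\end{remark}

The proof has the following ingredients.

\begin{itemize}
\item \textbf{Vorticity formulation.} Section \ref{sec:vort} states the central estimate: at frequency $K$, a damping of size $\lambda(1+\Phi_\e(K))$, with $\lambda$ large, controls the linearized equation without loss.

\item \textbf{Boundary layer lift.} As in \cite{GMV,WWZ}, we lift the Neumann data of the vorticity and write $\om=\om^{bl}+\om^{in}$; see also \cite{CLWZ,GMM,GIM,WW}. In Section \ref{sec:lift} the lift is a pseudodifferential operator built from Airy functions.

\item \textbf{Control of the lift.} This is the main step (Section \ref{sec:control}). For $K\le K_\e$, an averaging lemma in the spirit of \cite{GLPS} shows that the slip velocities at the two walls are almost proportional to the wall shears. This gives a scalar equation for the lift, which we prove to be elliptic. For $K\ge K_\e$ we use the coercivity of an Arnold functional \cite{Ar}.

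\item \textbf{Energy estimates.} In Section \ref{sec:energy} we apply to $\om^{in}$ the multiplier for convex flows of \cite{Br,Gr,MW}. In Section \ref{sec:vel} we sum over frequencies and produce the damping from the weight.

\item \textbf{Nonlinear estimates.} In Section \ref{sec:nonlin} we linearize at a truncation of $u^p$, on whose spectrum the weight is bounded, and close a bootstrap. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}.
\end{itemize}

Throughout, $\Phi=\Phi_\e$ and $m=y(1-y)$. The norm $\|\cdot\|$ is that of $L^2$ in all the variables present. Constants do not depend on $\e$, $K$ or $\lambda$ unless we say so.

\section{Weighted spaces and the Stokes equations in a strip}

\subsection{Some estimates in weighted spaces}
The letter $w$ denotes a field $(u,\e v)$ which vanishes on the walls and satisfies $\pa_xu+\pa_yv=0$. Put $\nabla_\e=(\e\pa_x,\pa_y)$, $\curl F=\pa_yF_1-\e\pa_xF_2$ and $\om=\curl w$. On each Fourier mode,
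\begin{equation}\label{basic}
\|w\|\ls\|\nabla_\e w\|=\|\om\|,\qquad \|\om\|^2\le\|w\|\|\nabla_\e\om\|,\qquad \|v\|\le\|\pa_xu\| .
\end{equation}
On nonzero modes $w=(\pa_y\phi,-\e\pa_x\phi)$ with $\phi=\pa_y\phi=0$ on the walls and $\om=\Delta_\e\phi$. There Hardy's inequality gives $\|w\|\ls\|m\om\|$. We set
\[
\nm w=\|w\|+\|m\om\|,\qquad \|F\|_*=\|F\|+\|\curl F\|,\qquad Q(w,w')=(u\pa_x+v\pa_y)w' .
\]
With a rescaled pressure, \eqref{ANS} reads $\pa_tw+Q(w,w)-\Delta_\e w+\nabla_\e p=-\gamma e_1$.

\begin{lemma}\label{lem:prod}
For $\rho\ge0$,
\[
\|\jb D^2e^{\rho\Phi}Q(w,w)\|_*\ls\e^{-1}\big(\|\om\|_{X^1_\rho}\|\nabla_\e\om\|_{X^2_\rho}+\|\om\|_{X^2_\rho}\|\nabla_\e\om\|_{X^1_\rho}\big).
\]
\end{lemma}
\begin{proof}
We have $Q(w,w)=\e^{-1}w\cdot\nabla_\e w$ and $\curl Q(w,w)=\e^{-1}w\cdot\nabla_\e\om$. Since $\Phi$ is subadditive, the product rule in $H^2(\T)$ holds with the weight. Put the factor $w$ in $L^\infty_y$ and use \eqref{basic}.
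\end{proof}

We call a real function $U$ on $I\times\bar\cS$, with $I$ a compact interval, \emph{admissible} if
\begin{equation}\label{adm}
U|_{y=0,1}=0,\qquad \pa_x\int_0^1U\,dy=0,\qquad \pa_y^2U\ge\delta>0,\qquad \|U\|_{C^{10}}\le M .
\end{equation}
Constants may depend on $\delta$, $M$ and on upper and lower bounds for $|I|$. Primes on $U$ denote $y$-derivatives. Put $V=-\int_0^y\pa_xU$, $\bar w=(U,\e V)$, $\Omega=\curl\bar w$ and $\cT w=Q(\bar w,w)+Q(w,\bar w)$. Then
\begin{equation}\label{curlT}
\curl\cT w=U\pa_x\om+V\pa_y\om+u\pa_x\Omega+v\pa_y\Omega,\qquad \pa_y\Omega=U''+\e^2\pa_x^2U .
\end{equation}
The quotients $U/m$ and $V/m^2$ are regular, and $\|m\jb D^{-1}\pa_yw\|\ls\nm w$. Therefore, without using convexity,
\begin{equation}\label{Tbound}
\|\cT w\|\ls\|U\|_{C^3}\nm{\jb Dw},\qquad \|\cT w\|_*\ls\|U\|_{C^3}\big(\nm{\jb Dw}+\|m^2\pa_y\om\|\big).
\end{equation}

\begin{lemma}\label{lem:com}
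Let $a(k)$ be scalar or $\ell^2$-valued. Suppose that $\jb k|a(k+\nu)-a(k)|\le\jb\nu^3b(k)$ for all $k$ and all $\nu$ in the $x$-spectrum of $U$. Then
\[
\|[a(D),\cT]w\|_*\ls\nm{b(D)w}+\|m^2\jb D^{-1}b(D)\pa_y\om\| .
\]
\end{lemma}
\begin{proof}
Expand $U/m$, $V/m^2$, $\nabla\bar w$ and $\nabla\Omega$ in Fourier series in $x$. Their coefficients are $O(\jb\nu^{-5})$, uniformly in $t$ and $y$. The mode $\nu$ contributes the multiplier $a(D+\nu)-a(D)$, and we argue as for \eqref{Tbound}.
\end{proof}

The lemma applies to a Littlewood--Paley family, with $b$ constant. If $\rho\Phi\le1$ on the spectrum of $U$, it also applies with
\begin{equation}\label{ab}
a=\jb k^2e^{\rho\Phi(k)},\qquad b=C(1+\rho\Phi)a .
\end{equation}
Indeed, $|\Phi(k+\nu)-\Phi(k)|\le\Phi(\nu)$ always, and this difference is at most $2|\nu|\Phi(k)/|k|$ when $|\nu|\le|k|/2$. The same $b$ serves for the product of $a$ with a smooth high frequency cut-off.

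\subsection{The Stokes equations}
\begin{lemma}\label{lem:stokes}
Let $\pa_tw-\Delta_\e w+\nabla_\e p=F$ on $(0,T_1)$, and let $a(t,k)>0$ be nonincreasing in $t$. Then
\[
\sup_t\|a\om(t)\|+\|a\nabla_\e\om\|\ls\|a\om|_{t=0}\|+\|aF\| .
\]
\end{lemma}
\begin{proof}
We work on one mode, with $\alpha=\e k$. Let $G=-\Delta_\e w+\nabla_\e p'$ be the Stokes operator applied to $w$. Testing with $G$ gives $\frac d{dt}\|\om\|^2+\|G\|^2\le\|F\|^2$. So it suffices to show $\|\nabla_\e\om\|\ls\|G\|$. From $\|\om\|^2=\jb{G,w}$ we get $\jb\alpha\|\om\|\ls\|G\|$. The function $g=\pa_y\om+G_1$ satisfies $\pa_yg=\alpha^2\om+i\alpha G_2$. Interpolation on intervals of length $\jb\alpha^{-1}$ gives $\|g\|\ls\jb\alpha^{-1}\|\pa_yg\|+\jb\alpha\|\om\|+\|G\|\ls\|G\|$.
\end{proof}

\section{The vorticity formulation of the linearized equations}\label{sec:vort}

Let $U$ be admissible. We reflect it across the ends of $I$ and interpolate with $y^2-y$. In this way we may assume that $U$ is defined for all $t$, is periodic in $t$, and satisfies \eqref{adm} with new constants.

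Fix $K\ge1$ and $\lambda'\ge\lambda\ge1$. Define the Fourier multipliers in $x$
\[
\kappa=\min\{\max\{-k,K/2\},2K\},\qquad \alpha=\e\kappa,\qquad \Lambda=\lambda'+\lambda\Phi(\kappa),
\]
and the numbers $\ba=\e K$ and $\bL=\lambda'+\lambda\Phi(K)$. The symbol $\kappa$ is $1$-Lipschitz and of size $K$. On functions with spectrum in $[-2K,-K/2]$ we have $\pa_x=-i\kappa$. By \eqref{curlT}, the main part of the damped linearized vorticity equation is then
\begin{equation}\label{L}
\cL\phi:=(\pa_t+\Lambda+\alpha^2-\pa_y^2-iU\kappa)\om+iU''\kappa\phi=f,\qquad \om=(\pa_y^2-\alpha^2)\phi,
\end{equation}
with $\phi=\pa_y\phi=0$ on the walls. We study \eqref{L} with no restriction on the spectrum of $\phi$.

\begin{proposition}\label{prop:block}
There are $K_0$ and $\lambda_0$ such that the following holds for $K\ge K_0$, $\lambda'\ge\lambda\ge\lambda_0$ and $\lambda\e^{2/7}\le1$. If $\phi\in L^2((0,T_1)\times\T;H_0^2(0,1))$ solves \eqref{L} with zero initial data, then
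\begin{equation}\label{block}
\bL\|m\om\|+\bL^{1/2}\|m^2\pa_y\om\|\ls\|f\| .
\end{equation}
\end{proposition}

We first prove \eqref{block} for solutions $\phi\in L^2(\R\times\T;H^2_0)$ on the whole time axis. Mollification in $t$ commutes with $\cL$ up to terms which tend to zero in $L^2$. So we may assume that all time derivatives of $\phi$ lie in $L^2(\R\times\T;H^4)$.

In Sections \ref{sec:lift}--\ref{sec:energy}, $\bx=(t,x)$ has dual variable $\zeta=(\tau,k)$, and a hat denotes the Fourier transform in $\bx$. The symbol $o(1)$ tends to zero as $\min\{K,\lambda\}\to\infty$, uniformly in the other parameters. The boundary layers have thickness $\mu^{-1}$, where
\[
\mu(\tau)=\big(|\tau|+\bL+\ba^2+K^{2/3}\big)^{1/2}.
\]
Note that $\mu^3\ge K$, $\mu^2\ge\bL$ and $\mu(\tau+\tau')\ls\jb{\tau'}^{1/2}\mu(\tau)$.

\section{Boundary layer lift}\label{sec:lift}

\subsection{The Airy function}
Let $A_0(z)=\int_{e^{i\pi/6}z}^\infty\Ai(\xi)\,d\xi$, so that $A_0'''=izA_0'$. We use the following result, which goes back to Romanov \cite{Ro}; see \cite[Lemmas 8.1 and 8.2]{CLWZ}. In the half-plane $\Im z\le0$ the function $A_0$ has no zeros, and
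\begin{equation}\label{rom}
\Re\mathfrak r(z)\le-c\jb z^{1/2},\qquad \mathfrak r=A_0'/A_0 .
\end{equation}
The zeros of $\Ai'$ are real and negative, so $G=A_0/A_0''$ is holomorphic and nonzero there. The classical asymptotics of $\Ai$ and of its primitive hold in a conic neighbourhood of this half-plane. Together with Cauchy's estimates they give, for $\Im z\le0$,
\begin{equation}\label{asym}
|\mathfrak r^{(n)}(z)|\ls_n\jb z^{1/2-n},\qquad |G^{(n)}(z)|\ls_n\jb z^{-1-n},\qquad izG(z)\to1\quad(z\to\infty).
\end{equation}
Up to normalization, $zG(z)$ is the modified Tietjens function \cite{DR}. The next lemma says that the layers at the two walls cannot resonate.

\begin{lemma}\label{lem:two}
For $\Im z\le0$, and for $\varrho$ in a compact subset of $(0,\infty)$, we have $|G(z)+\varrho^{5/2}G(\varrho z)|\gtrsim\jb z^{-1}$.
\end{lemma}
\begin{proof}
By \eqref{asym} we only need to exclude zeros. In the variable $\xi=e^{i\pi/6}z$, the function $e^{i\pi/3}G$ is real on the real axis. By reflection it is holomorphic and nonzero in the sector $|\arg\xi|\le5\pi/6$. For $\varrho=1$ the sum has no zeros in this sector. For any $\varrho$ it is nonzero at $0$ and near infinity. By the argument principle and symmetry, it remains to exclude zeros on the ray $z=-\tau<0$. Put $H(\tau)=\tau^{5/2}G(-\tau)$. We claim that
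\begin{equation}\label{H}
\Re H>0\ \text{ and }\ \Im H>-\tfrac12\ \text{ on }(0,1],\qquad \Im H\ge\tfrac12\ \text{ on }[1,\infty).
\end{equation}
This implies $H(\tau)+H(\varrho\tau)\ne0$, as required.

Let $Y(\tau)=A_0(-\tau)/A_0''(0)$. Then $G(-\tau)=Y/Y''$, $Y'''=-i\tau Y'$, $Y''(0)=1$, and
\[
Y(0)=pe^{-i\pi/3},\quad Y'(0)=qe^{-i\pi/6},\quad p=\tfrac1{3|\Ai'(0)|}=1.2878\ldots,\quad q=\tfrac{\Ai(0)}{|\Ai'(0)|}=1.3717\ldots
\]
Set $P_0=\Im(Y\overline{Y''})$ and $P_1=\Im(Y'\overline{Y''})$. The equation gives
\[
(|Y'|^2)''=2|Y''|^2,\quad P_1'=\tau|Y'|^2,\quad (|Y''|^2)'=2\tau P_1,\quad P_0'=P_1+\tau\Re(Y\overline{Y'})\ge P_1,
\]
where the last inequality follows from \eqref{rom}. Since $(|Y'|^2)'(0)>0$, we obtain in turn
\[
|Y'|\ge q,\qquad P_1\ge\tfrac12(q^2\tau^2-q),\qquad |Y''|^2\ge1-\tfrac12q\tau^2+\tfrac14q^2\tau^4\ge\tfrac34 .
\]

On $[0,1]$, with errors of modulus at most $0.002\tau^7$, the Taylor series give
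\begin{align*}
Y&=Y(0)+Y'(0)\big(\tau-\tfrac i{24}\tau^4\big)+\tfrac12\tau^2-\tfrac i{60}\tau^5,\\
Y''&=1-\tfrac i3\tau^3-\tfrac1{72}\tau^6-Y'(0)\big(\tfrac i2\tau^2+\tfrac1{30}\tau^5\big).
\end{align*}
Write $Y=Y_1-iY_2$ and $Y''=Y_3-iY_4$ with $Y_i$ real. It follows that
\begin{gather*}
Y_1\ge0.64+1.18\tau+0.46\tau^2\ge2.25\tau,\qquad 0<Y_2\le1.12+0.76\tau,\\
0<Y_3\le1-0.34\tau^2,\qquad 0.91\ge Y_4\ge0.59\tau^2+0.3\tau^3\ge0.89\tau^{5/2}.
\end{gather*}
In particular $\Re H>0$. Moreover $-P_0=Y_2Y_3-Y_1Y_4\le1.4-2\tau^{7/2}$ and $\tau^{5/2}(1.4-2\tau^{7/2})<0.35$. Since $|Y''|^2\ge\frac34$, this gives $\Im H>-\frac12$. At $\tau=1$ the same bounds give $P_0\ge0.78$ and $|Y''|^2\le1.27$, so $\Im H(1)>\frac12$. Finally, for $\tau\ge1$ we have $P_1>0$ and
\[
\big(P_0-\tfrac12\tau^{-5/2}|Y''|^2\big)'\ge(1-\tau^{-3/2})P_1\ge0 .
\]
This proves \eqref{H}.
\end{proof}

\subsection{Symbols}
For $\sigma(\bx,\zeta)=\sum_\nu e^{i\nu\cdot\bx}\sigma_\nu(\zeta)$, periodic in $\bx$, put $\Op(\sigma)=\sum_\nu e^{i\nu\cdot\bx}\sigma_\nu(D_\bx)$. We write $\sigma\in\Sigma$ if, for $|\beta|\le8$, the functions $\pa_\bx^\beta\sigma$ are bounded and are Lipschitz in $\zeta$ with constant $O(K^{-2/3})$.

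\begin{lemma}\label{lem:op}
Let $\sigma\in\Sigma$ and $|b|\le1$. Then $\|\mu^b\Op(\sigma)g\|\ls\|\mu^bg\|$. If $|\sigma|\gtrsim1$ and $K$ is large, the reverse inequality also holds.
\end{lemma}
\begin{proof}
The first claim follows from $|\sigma_\nu|\ls\jb\nu^{-8}$. For the second, $\tilde\sigma=1/\sigma\in\Sigma$, and
\[
\Op(\tilde\sigma)\Op(\sigma)-1=\sum_{\nu,\nu'}e^{i(\nu+\nu')\cdot\bx}\big(\tilde\sigma_{\nu'}(D_\bx+\nu)-\tilde\sigma_{\nu'}(D_\bx)\big)\sigma_\nu(D_\bx)
\]
has norm $O(K^{-2/3})$ in the same weighted space.
\end{proof}

The same expansion shows that a coefficient with three bounded $\bx$-derivatives and an $L$-Lipschitz multiplier have a commutator of norm $O(L)$, provided its Fourier coefficients are $O(\jb\nu^{-4})$. This is the case for all coefficients below.

\subsection{Construction of the lift}
Put $d_0=y$, $d_1=1-y$ and $a_j(\bx)=|U'(\bx,j)|\gtrsim1$. Then $U=-a_jd_j+O(d_j^2)$. Let
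\[
s=i\tau+\Lambda+\alpha^2,\quad \ell_j=(\kappa a_j)^{1/3},\quad z_j=-is/\ell_j^2,\quad
\Theta_j(d)=\frac{A_0(z_j+\ell_jd)}{\ell_j^2A_0''(z_j)} .
\]
We have $\Im z_j\le0$, $\ell_j^2\jb{z_j}\approx\mu^2$, and
\begin{equation}\label{airyeq}
\Theta_j'''=(s+i\kappa a_jd)\Theta_j',\qquad \Theta_j''(0)=1,\qquad \Theta_j(0)=\ell_j^{-2}G(z_j).
\end{equation}
Write $\Theta_j(d)=\Theta_j(0)\exp\int_0^d\ell_j\mathfrak r(z_j+\ell_jd')\,dd'$. Since $\int_0^r\jb{z+r'}^{1/2}dr'\gtrsim r\jb z^{1/2}$, \eqref{rom} yields
\begin{equation}\label{decay}
|\Theta_j(d)|\le|\Theta_j(0)|e^{-c\mu d},\qquad |\Theta_j(0)|\approx\mu^{-2}.
\end{equation}
By \eqref{asym} and $\jb{z_j}\ls(1+\mu d')\jb{z_j+\ell_jd'}$, the derivatives of the exponent with respect to $\ell_j\pa_{\ell_j}$, $\mu^2\pa_s$ and $\mu^{-1}\pa_d$ are bounded by polynomials in $\mu d$. Hence, for fixed $n,n',n''$,
\begin{equation}\label{symb}
|(\ell_j\pa_{\ell_j})^n(\mu^2\pa_s)^{n'}\pa_d^{n''}\Theta_j|\ls\mu^{n''-2}e^{-c\mu d/2}.
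\end{equation}

Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define
\[
h_j=\mu^{-2}\pa_{d_j}\om|_{y=j},\qquad \om^{bl}=\sum_{j=0,1}\chi(d_j)\Op\big(\mu^2\Theta_j'(d_j)\big)h_j,\qquad \om^{in}=\om-\om^{bl}.
\]
Let $\phi^{bl},\phi^{in}$ be their images under the Dirichlet inverse of $\pa_y^2-\alpha^2$, and put $\cR=(\pa_t+\Lambda+\alpha^2-\pa_y^2-iU\kappa)\om^{bl}$. Then
\begin{equation}\label{in}
\left\{\begin{aligned}
&(\pa_t+\Lambda+\alpha^2-\pa_y^2-iU\kappa)\om^{in}+iU''\kappa\phi^{in}=f-\cR-iU''\kappa\phi^{bl},\\
&\pa_y\om^{in}|_{y=0,1}=0 .
\end{aligned}\right.
\end{equation}
With $e_j=\sinh(\alpha(1-d_j))/\sinh\alpha$, the no-slip condition becomes
\begin{equation}\label{noslip}
\int_0^1e_j\om^{in}\,dy=-\int_0^1e_j\om^{bl}\,dy,\qquad j=0,1 .
\end{equation}
Let $h=(h_0,h_1)$. We shall compare the quantities
\[
\cD^2=(\bL+\ba^2)\|\om^{in}\|^2+\|\pa_y\om^{in}\|^2,\qquad \cB=\|(K/\mu)^{1/2}h\|,\qquad \cF=\bL^{-1/2}\|f\| ,
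\]
and we put $\cE=\cD+\cB+\cF$. We write $\|\cdot\|_{\pm1}$ for the norms of $L^2(\R\times\T;H^1(0,1))$ and of its dual.

\begin{lemma}\label{lem:lift}
For $K$ large,
\begin{gather}
\|\mu^bh\|\ls\sum_j\Big\|\mu^b\int_0^1e_j\om^{in}dy\Big\|\qquad(b=0,-\tfrac12),\label{l1}\\
\|h\|+\|\phi^{bl}\|+\|m\om^{bl}\|+\|m^2\pa_y\om^{bl}\|\ls\|\om^{in}\|,\label{l2}\\
\|\kappa\phi^{bl}\|\ls K^{1/3}\cB,\qquad \|\cR\|_{-1}\ls\cB+o(1)\cD,\label{l3}\\
\int\big|\jb{\kappa\hat\phi^{bl},\hat\om^{in}}_{L^2_y}\big|\,d\zeta\ls\cB(\cB+\cD).\label{l4}
\end{gather}
\end{lemma}
\begin{proof}
Put $h^*(\zeta)=\sum_\nu\jb\nu^{-3}|\hat h(\zeta-\nu)|$, so that $\|\mu^bh^*\|\ls\|\mu^bh\|$ for $|b|\le1$. Expand the symbols in Fourier series in $\bx$ and use \eqref{symb}. A shift of $\zeta$ by $\nu$ changes $\mu(1+\mu m)^{-4}$ by a factor $O(\jb\nu^{5/2})$. Thus
\begin{align}
|\hat\om^{bl}|+m|\pa_y\hat\om^{bl}|&\ls\mu(1+\mu m)^{-4}h^*,\label{p1}\\
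|\hat\cR|&\ls(1+\e\ba+K\mu^{-2})\,\mu(1+\mu m)^{-4}h^* .\label{p2}
\end{align}
In \eqref{p2} the leading symbol vanishes by \eqref{airyeq}. The term $K\mu^{-2}$ comes from $\kappa(U+a_jd_j)=O(Kd_j^2)$. The term $1+\e\ba$ accounts for the derivatives of $\chi$, for $\pa_t$ falling on the symbol, and for the commutators with $\kappa$ and $\Lambda+\alpha^2$. The last multiplier has Lipschitz constant $\ls\lambda\e^{2/7}+\e\ba$.

We have $0\le e_j\le1-d_j$ and $|\alpha\pa_\alpha e_j|\ls1$. Therefore
\begin{equation}\label{slip}
\int_0^1e_j\om^{bl}dy=\Op(\sigma_j)h_j+r_j,\qquad \sigma_j=\mu^2\int_0^1e_j\Theta_j'(d_j)\,dy\in\Sigma,\qquad |\hat r_j|\ls K^{-1/3}h^* .
\end{equation}
As a function of $d_j$, $e_j$ decreases from $1$ to $0$. Two integrations by parts and \eqref{decay} give
\[
|\sigma_j|\ge\mu^2|\Theta_j(0)|\Big(1-\int_0^1|\pa_ye_j|e^{-c\mu d_j}dy\Big)=\mu^2|\Theta_j(0)|\,c\mu\int_0^1e_je^{-c\mu d_j}dy\gtrsim1,
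\]
because $\alpha\ls\mu$. Now \eqref{noslip} and Lemma \ref{lem:op} give \eqref{l1}, and in particular $\|h\|\ls\|\om^{in}\|$.

The Green function of $\pa_y^2-\alpha^2$ is dominated by that of $\pa_y^2$. So $|\hat\phi^{bl}|\le\|m\hat\om^{bl}\|_{L^1_y}\ls\mu^{-1}h^*$. Also $\|\hat\cR\|_{L^1_y}\ls(1+\e\ba+K\mu^{-2})h^*$ and $K\mu^{-2}\le(K/\mu)^{1/2}\le K^{1/3}$. This proves \eqref{l2} and \eqref{l3}.

Finally, $|\pa_y\hat\phi^{in}|\ls h^*$ on the walls by \eqref{noslip}, and $|\pa_y^2\hat\phi^{in}|\le2\|\hat\om^{in}\|_{L^\infty_y}$. Hence $|\hat\phi^{in}|\ls mh^*+m^2\|\hat\om^{in}\|_{H^1_y}$, and \eqref{p1} gives
\[
\big|\jb{\kappa\hat\phi^{bl},\hat\om^{in}}_{L^2_y}\big|=\big|\jb{\kappa\hat\om^{bl},\hat\phi^{in}}_{L^2_y}\big|\ls K\mu^{-1}(h^*)^2+K\mu^{-2}h^*\|\hat\om^{in}\|_{H^1_y}.
\]
This proves \eqref{l4}.
\end{proof}

\section{Control of the lift by the interior vorticity}\label{sec:control}

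\subsection{An averaging lemma}
For $\psi$ vanishing on the walls, put
\[
\mathcal M\psi=\frac{\pa_y\psi}{U'}\Big|_{y=0}-\frac{\pa_y\psi}{U'}\Big|_{y=1}.
\]
This functional vanishes on $\psi=U$, which is the neutral mode of the hydrostatic Rayleigh equation. We begin with a fixed profile $U=U(y)$.

\begin{lemma}\label{lem:frozen}
Let $c\in\R$, let $r>0$ be small, and let $\psi\in H^3\cap H_0^1(0,1)$. Put $F=(U-c)\psi''-U''\psi$ and $N(\theta)=r^{1/2}\|\theta\|+r^{3/2}\|\theta'\|$. Suppose that
\[
r^{3/2}\|\psi''\|_{H^1}\le E,\qquad \Big|\int_0^1F\theta\,dy\Big|\le EN(\theta)\quad\text{for all }\theta\in H^1(0,1).
\]
Then $|\mathcal M\psi|\ls E|\log r|$, uniformly in $c$.
\end{lemma}
\begin{proof}
Set $Z=(U-c)\psi'-U'\psi$ and $g=\psi'-U'\psi''/U''$. Then $Z'=F$, so $\|Z-Z(0)\|\ls r^{1/2}E$ by duality. Also $r^{3/2}\|g\|_{H^1}\ls E$, and $(U-c)g=Z-U'F/U''$. Consequently
\begin{equation}\label{gid}
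\Big|\int_0^1\big((U-c)g-Z(0)\big)\theta\,dy\Big|\ls EN(\theta).
\end{equation}

\emph{Step 1: $|Z(0)|\ls E$.} Suppose first that $|U(y_0)-c|\le r^{3/2}$ for some $y_0\in[0,1]$. Take $\theta=r^{-1}\theta_0(\pm(y-y_0)/r)$, supported in $(0,1)$, where $\theta_0\in C_c^\infty(0,1)$ has integral $1$ and first moment $0$. Then $N(\theta)\ls1$ and $\int(U-c)\theta=O(r^{3/2})$. On the support of $\theta$ we have $|U-c|\ls r$ and $|g-g(y_0)|\ls r^{1/2}\|g\|_{H^1}$. So $|\int(U-c)g\theta|\ls E$, and \eqref{gid} gives the claim.

Otherwise $|U-c|\ge r^{3/2}$ everywhere, and $\int Z(U-c)^{-2}=[\psi/(U-c)]_0^1=0$. Let $\varpi$ be the probability density proportional to $(U-c)^{-2}$. Since $U$ is Lipschitz, $\|\varpi\|^2\le\sup\varpi\ls r^{-3/2}$. With $\theta=\int_y^1\varpi$ we get $Z(0)=-\int F\theta$ and $N(\theta)\ls1$. The claim follows again.

\emph{Step 2.} Fix $y_1>0$ so small that $|U'|\gtrsim1$ within distance $2y_1$ of the walls. Fix $c_0>0$ with $U\le-2c_0$ on $[y_1,1-y_1]$. We have $Z(j)=-c\psi'(j)$ for $j=0,1$, and $|Z(1)-Z(0)|\ls E$. This proves the lemma when $|c|\ge c_0$.

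\emph{Step 3: $|c|\le c_0$.} Let $\chi_1$ be a cut-off equal to $1$ within distance $y_1$ of the walls and to $0$ beyond distance $2y_1$. Integrating the derivative of $\chi_1\psi'/U'+(1-\chi_1)\psi/(U-c)$, we find
\[
\mathcal M\psi=\int_0^1\frac{\chi_1U''}{U'^2}g\,dy-\int_0^1\Big(\frac{\chi_1'}{U'(U-c)}+\frac{1-\chi_1}{(U-c)^2}\Big)Z\,dy .
\]
The last integral is $O(E)$. Choose $b$, supported in $[-3,1]$ and bounded in $C^2$ uniformly in $c$ and $r$, with $b(0)=1$ and $\int_{-\infty}^{-c/r}b=0$. For this, subtract from a bump on $[-1,1]$ a suitable multiple of a bump on $[-3,-2]$. Write
\[
\frac{\chi_1U''}{U'^2}=(U-c)\theta+\frac{\chi_1U''}{U'^2}\,b\Big(\frac{U-c}r\Big).
\]
Then $|\theta|\ls(r+|U-c|)^{-1}$ and $|\theta'|\ls(r+|U-c|)^{-2}$, and $U'$ does not vanish on the support of $\theta$. So $N(\theta)\ls1$ and $\|\theta\|_{L^1}\ls|\log r|$. By \eqref{gid} the first term contributes $O(E|\log r|)$. In the second term we use $(U-c)/r$ as the variable near each wall. The integral of $b$ over its range is zero, so this term contributes $O(r^{3/2}\|g\|_{H^1})=O(E)$.
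\end{proof}

We return to $U=U(\bx,y)$.

\begin{lemma}\label{lem:avg}
If $\psi|_{y=0,1}=0$ and $(\pa_t-iU\kappa)\pa_y^2\psi+iU''\kappa\psi=g_1+g_2$, then
\[
\|\mathcal M\psi\|\ls K^{-3/8}\log K\,\big(\|\pa_y^2\psi\|_1+K^{-1/2}\|g_1\|+K^{-1/4}\|g_2\|_{-1}\big).
\]
\end{lemma}
\begin{proof}
Let $\vartheta$ be a bump at scale $K^{-1/2}$ in $\bx$, with $\|\vartheta\|=1$, and let $\vartheta_{\bx_0}=\vartheta(\cdot-\bx_0)$. Plancherel's theorem in $\bx_0$ gives
\[
\int\|[\kappa,\vartheta_{\bx_0}]g\|^2d\bx_0\le\|\pa_x\vartheta\|^2\|g\|^2\ls K\|g\|^2 .
\]
Hence $\vartheta_{\bx_0}\psi$ solves the equation with $U$ frozen at $\bx_0$. Its source is $\vartheta_{\bx_0}(g_1+g_2)$, plus an error whose $L^2$ norm in $(\bx_0,\bx,y)$ is $O(K^{1/2}\|\pa_y^2\psi\|)$. Take the Fourier transform in $\bx$, divide by $-i\kappa$, and apply Lemma \ref{lem:frozen} with $c=\tau/\kappa$ and $r=K^{-1/4}$. Then take the $L^2$ norm in $(\zeta,\bx_0)$. Freezing $U$ in $\mathcal M$ costs only $K^{-1/2}\|\pa_y^2\psi\|$.
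\end{proof}

\subsection{The estimate of the lift}
\begin{proposition}\label{prop:B}
We have $\cB\ls\cF+o(1)\cE$.
\end{proposition}
\begin{proof}
\emph{Case 1: $\bL\ge K$.} By \eqref{l2}, $\cB\ls K^{1/3}\|\om^{in}\|\le K^{-1/6}\cD$.

\smallskip
\emph{Case 2: $\bL\le K\le K_\e$.} Here $K\ba^2\le\Phi(K)\le\bL/\lambda$ and $K^{1/3}\ba^2\le1$. We derive two relations between $h_0$ and $h_1$.

First integrate \eqref{L} in $y$, using $\phi=\pa_y\phi=0$ on the walls:
\[
\mu^2(h_0+h_1)=\int_0^1\big(f+\alpha^2(\pa_t+\Lambda+\alpha^2)\phi-iU\kappa\alpha^2\phi\big)dy .
\]
We have $K^{1/2}\mu^{-5/2}\le\min\{\bL^{-1/2},K^{1/3}\mu^{-2}\}$ and $\|\phi\|\ls\|\om^{in}\|\le\bL^{-1/2}\cD$. Therefore
\begin{equation}\label{rel1}
\|(K/\mu)^{1/2}(h_0+h_1)\|\ls\cF+\big(K^{1/3}\ba^2+\bL^{-1/2}K\ba^2\big)\|\phi\|\ls\cF+o(1)\cD .
\end{equation}

Next let $\pa_y^2\psi=\om^{in}$ with $\psi|_{y=0,1}=0$, so that $\|\psi-\phi^{in}\|\ls\ba^2\|\om^{in}\|$. By \eqref{in}, Lemma \ref{lem:avg} applies with
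\[
g_1=f-(\Lambda+\alpha^2)\om^{in}-iU''\kappa(\phi^{bl}+\phi^{in}-\psi),\qquad g_2=\pa_y^2\om^{in}-\cR .
\]
Using \eqref{l3}, $\bL\le K$ and the Neumann condition, we get $\|g_1\|\ls K^{1/2}\cE$ and $\|g_2\|_{-1}\ls\cE$. Thus
\begin{equation}\label{rel2}
\|(K/\mu)^{1/2}\mathcal M\psi\|\le K^{1/3}\|\mathcal M\psi\|\ls K^{-1/24}(\log K)\,\cE .
\end{equation}
On the other hand,
\[
\mathcal M\psi=a_0^{-1}\int_0^1(1-d_0)\om^{in}dy-a_1^{-1}\int_0^1(1-d_1)\om^{in}dy .
\]
Replacing $1-d_j$ by $e_j$ costs $K^{1/3}\ba^2\|\om^{in}\|=o(1)\cD$ in the norm on the left of \eqref{rel2}. Since $\alpha\ls1$, an integration by parts gives $\sigma_j=-\mu^2\Theta_j(0)+O(K^{-1/3})$, and likewise for the $\bx$-derivatives. Combining \eqref{noslip}, \eqref{slip}, \eqref{rel1} and \eqref{rel2}, we arrive at
\[
\|(K/\mu)^{1/2}\Op(\sigma)h_0\|\ls\cF+o(1)\cE,\qquad \sigma=\mu^2\Big(\frac{\Theta_0(0)}{a_0}+\frac{\Theta_1(0)}{a_1}\Big)\in\Sigma .
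\]
With $\varrho=(a_0/a_1)^{2/3}$ we have $\sigma=\mu^2a_0^{-1}\ell_0^{-2}\big(G(z_0)+\varrho^{5/2}G(\varrho z_0)\big)$. So $|\sigma|\gtrsim1$ by Lemma \ref{lem:two}. Lemma \ref{lem:op} and \eqref{rel1} finish this case.

\smallskip
\emph{Case 3: $K\ge K_\e$.} Here $\bL\ge\lambda\e^{-4/7}$. Put $q=U''/|U|\approx m^{-1}$, $\alpha_*=\min\{\ba,1\}$ and $\nabla_\alpha=(\alpha,\pa_y)$. We claim that, if $\psi|_{y=0,1}=0$ and $g=(\pa_y^2-\alpha^2)\psi$, then
\begin{equation}\label{arnold}
\|q^{-1/2}g\|^2-\|\nabla_\alpha\psi\|^2\gtrsim\alpha_*^2\|m^{1/2}g\|^2 .
\end{equation}
The positive function $|U|$ solves $-|U|''=q|U|$, so $\|q^{1/2}\psi\|\le\|\pa_y\psi\|$. Hardy's inequality also gives $\|q^{1/2}\psi\|^2\le C\|\psi\|\|\pa_y\psi\|$. Use the second bound if $2C\|\psi\|\le\|\pa_y\psi\|$, and the first one otherwise. In both cases $\|q^{1/2}\psi\|^2\le(1-c\alpha_*^2)\|\nabla_\alpha\psi\|^2$. Since $\|\nabla_\alpha\psi\|^2\le\|q^{-1/2}g\|\|q^{1/2}\psi\|$, the claim follows.

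Apply $\mu^{-1}$ to \eqref{in}, and put $\tilde\om=\mu^{-1}\om^{in}$ and $\tilde\phi=\mu^{-1}\phi^{in}$. The multiplier $\mu^{-1}$ is $K^{-1}$-Lipschitz, so the commutators with $U\kappa$ and $U''\kappa$ produce terms of norm $O(\|\om^{in}\|)$. Test with $\tilde\om/U''$ and take imaginary parts. The two terms on the left containing $\kappa$ give
\[
\|q^{-1/2}\kappa^{1/2}\tilde\om\|^2-\|\nabla_\alpha\kappa^{1/2}\tilde\phi\|^2+O(\|\tilde\om\|^2).
\]
The term $\pa_t+\Lambda+\alpha^2$ gives $O(\|\mu\tilde\om\|^2)=O(\|\om^{in}\|^2)$, and the diffusion gives $O(\|\tilde\om\|_1^2)$. The sources give $O(\bL^{-1}\cE^2)$, by \eqref{l3}, \eqref{l4} and $\mu^2\ge\bL$. Thus \eqref{arnold} yields
\[
\alpha_*^2K\|m^{1/2}\mu^{-1}\om^{in}\|^2\ls\bL^{-1}\cE^2 .
\]
Since $e_j\le e^{-\alpha d_j}$, the Cauchy--Schwarz inequality gives
\[
\Big|\int_0^1e_j\hat\om^{in}dy\Big|^2\le\int_0^1\frac{e_j^2}{m^{1/2}}dy\int_0^1m^{1/2}|\hat\om^{in}|^2dy\ls\jb\ba^{-1/2}\|\hat\om^{in}\|_{L^2_y}\|m^{1/2}\hat\om^{in}\|_{L^2_y}.
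\]
By \eqref{l1} we conclude that
\[
\cB^2\ls K\jb\ba^{-1/2}\|\om^{in}\|\,\|m^{1/2}\mu^{-1}\om^{in}\|\ls\frac{K^{1/2}}{\alpha_*\jb\ba^{1/2}}\,\frac{\cE^2}{\bL}.
\]
The first fraction is $\ls\max\{\e^{-1}K^{-1/2},\e^{-1/2}\}\le\e^{-4/7}$. Hence $\cB^2\ls\lambda^{-1}\cE^2$.
\end{proof}

\section{Energy estimate for the interior vorticity}\label{sec:energy}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Test \eqref{in} with $\om^{in}/U''$ and take real parts. The nonlocal term disappears, because $\jb{\kappa\phi^{in},\om^{in}}$ is real. The terms $\pa_t$ and $-iU\kappa$ give $O(\|\om^{in}\|^2)$. The commutator of $(\Lambda+\alpha^2)^{1/2}$ with $1/U''$ has norm $O(K^{-1}(\bL+\ba^2)^{1/2})$. The Neumann condition removes the boundary terms. So the left side is at least $c\cD^2$ when $K$ and $\lambda$ are large. By \eqref{l3} and \eqref{l4},
\[
\cD^2\ls(\cF+\cB+o(1)\cD)\cD+\cB(\cB+\cD),\qquad\text{whence}\qquad \cD\ls\cF+\cB .
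\]
Together with Proposition \ref{prop:B} this gives $\cE\ls\cF$. By \eqref{l2} we obtain \eqref{block} on the whole time axis.

It remains to localize in time. We vary $\lambda'$ and keep the other parameters fixed. Testing \eqref{L} with $-\phi$ shows that the problem is coercive when $\lambda'$ is large depending on $K$. The solution operator $S_{\lambda'}:f\mapsto\om$ then exists on $L^2(\R\times\cS)$ and is causal. For any $\lambda'\ge\lambda$, the same test and \eqref{block} give the a priori bound $\|\om\|\le C_K\|f\|$, with $C_K$ independent of $\lambda'$. Hence $S_{\lambda'-\eta}=\sum_{n\ge0}\eta^nS_{\lambda'}^{n+1}$ exists and is causal for $0\le\eta\le1/(2C_K)$, as long as $\lambda'-\eta\ge\lambda$. In finitely many steps we reach every $\lambda'\ge\lambda$. The initial value problem has a unique solution by Gronwall's lemma. This solution is therefore the restriction of $S_{\lambda'}(f\mathbf 1_{(0,T_1)})$, and \eqref{block} follows.
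\end{proof}

\section{Energy estimate for the linearized velocity equation}\label{sec:vel}

In this section $U$ is admissible on an interval containing $[0,T_1]$. Solutions are strong solutions, and norms include integration in time.

\begin{proposition}\label{prop:damp}
There is $\lambda_1$ such that, for $\lambda\ge\lambda_1$ and $\lambda\e^{2/7}\le1$, the solution of
\[
\pa_tw+\lambda(1+\Phi)w-\Delta_\e w+\cT w+\nabla_\e p=F,\qquad w|_{t=0}=0,
\]
on $(0,T_1)$ satisfies $\lambda\nm{(1+\Phi)w}+\lambda^{1/2}\|m^2\pa_y\om\|\ls\|F\|_*$.
\end{proposition}
\begin{proof}
Take a Littlewood--Paley decomposition in $x$. It has one piece supported in $|k|\le2K_0$, and pieces supported in $K/2\le\pm k\le2K$ for dyadic $K\ge K_0$. Each piece $w_K$ solves the same equation with a source $F_K$. By Lemma \ref{lem:com},
\[
\Big(\sum_K\|F_K\|_*^2\Big)^{1/2}\ls\|F\|_*+\nm w+\|m^2\pa_y\om\| .
\]
For a piece with negative frequencies, \eqref{curlT} gives \eqref{L} with $\lambda'=\lambda$ and
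\[
f=\curl F_K-V\pa_y\om_K-u_K\pa_x\Omega-\e^2v_K\pa_x^2U .
\]
So Proposition \ref{prop:block} applies, and $\|w_K\|\ls\|m\om_K\|$. Positive frequencies follow by conjugation.

For the low piece, $\Phi\ls1$ and $\|v_K\|\ls\|u_K\|$. Testing with $w_K$ gives $\lambda\|w_K\|^2+\|\om_K\|^2\ls\lambda^{-1}\|F_K\|^2$. Testing the vorticity equation with $m^2\om_K$ then gives
\[
\lambda\|m\om_K\|^2+\|m\pa_y\om_K\|^2\ls\lambda^{-1}\|\curl F_K\|^2+\|\om_K\|^2\ls\lambda^{-1}\|F_K\|_*^2 .
\]
Summing over the pieces, we bound the left side of the assertion by $C(\|F\|_*+\nm w+\|m^2\pa_y\om\|)$. For large $\lambda$ the last two terms are absorbed.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $U$ be admissible on $[0,T]$, with $x$-spectrum in $|k|\le\e^{-1/4}$. There is $A>0$, and for each $T_1\le T$ a decreasing Lipschitz function $\rho:[0,T_1]\to[0,AT_1]$, such that the following holds for small $\e$. Put $a=\jb D^2e^{\rho(t)\Phi}$. If
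\[
\pa_tw-\Delta_\e w+\cT w+\nabla_\e p=F,\qquad w|_{t=0}=0,
\]
then on every interval $(0,t)$ with $t\le T_1$,
\[
\nm{(1+\Phi)aw}+\|m^2a\pa_y\om\|\ls\|aF\|_* .
\]
The constant $A$, the implicit constant and the bound on $\e$ depend only on $T$, $\delta$ and $M$.
\end{proposition}
\begin{proof}
We shall choose an integer $n_*$ and a number $\lambda_*\ge\lambda_1$. For $1\le n\le n_*$ put
\[
t_n=nT_1/n_*,\qquad \lambda_{(n)}=2^{n_*-n}\lambda_*,\qquad \rho_n(t)=\lambda_{(n)}(t_{n+1}-t),
\]
with $t_0=0$ and $t_{n_*+1}$ given by the same formula. Let $\rho=\rho_n$ on $[t_{n-1},t_n]$. Then $\rho$ is continuous, $\rho_n\le\rho_{n-1}$ on $[0,t_{n-1}]$, and $\rho_n\le\rho$ on $[0,t_n]$. Moreover $\rho(0)=AT_1$ with $A=2^{n_*}\lambda_*/n_*$. We take $\e$ so small that $\lambda_{(1)}\e^{2/7}\le1$ and $AT\e^{1/28}\le1$. Then $\rho\Phi\le1$ on the spectrum of $U$.

Let $a_{(n)}=e^{-\lambda_{(n)}t}\jb D^2e^{\rho_n\Phi}$ and $w_n=a_{(n)}w$. This field solves the equation of Proposition \ref{prop:damp} with $\lambda=\lambda_{(n)}$ and source $a_{(n)}F-[a_{(n)},\cT]w$. By Lemma \ref{lem:com} and \eqref{ab}, on $(0,\min\{t,t_n\})$,
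\[
\lambda_{(n)}\nm{(1+\Phi)w_n}+\lambda_{(n)}^{1/2}\|m^2\pa_y\om_n\|\le C_0\big(\|aF\|_*+\nm{(1+\rho_n\Phi)w_n}+\|m^2\pa_y\om_n\|\big),
\]
where $C_0\ge1$ does not depend on $n_*$ or $\lambda_*$. Choose $n_*\ge4C_0T$ and $\lambda_*\ge4C_0^2$. The last term is then absorbed. On $(t_{n-1},t_n)$ we have $C_0\rho_n\le\lambda_{(n)}/2$, so that part of the middle term is absorbed too. Its part on $(0,t_{n-1})$ is bounded by a multiple of $\nm{(1+\Phi)w_{n-1}}$. Induction on $n$ completes the proof.
\end{proof}

\section{Nonlinear estimates and proof of Theorem \ref{thm:main}}\label{sec:nonlin}

Let $\Pi$ be the Fourier truncation to $|k|\le\e^{-1/4}$, and put $U=\Pi u^p$. For small $\e$ this profile is admissible on $[0,T]$, uniformly in $\e$. Let $A$, $\rho$ and $a$ be given by Proposition \ref{prop:weight}. From now on constants may also depend on $M_0$.

\smallskip
\textbf{The error equation.} Insert $\bar w=(U,\e V)$ in \eqref{ANS}, with the pressure $\Pi p^p$. The first component of the residual is
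\[
U\pa_xU+V\pa_yU-\Pi(u^p\pa_xu^p+v^p\pa_yu^p)-\e^2\pa_x^2U .
\]
The second is $\e R_2$, with $R_2=\pa_tV+U\pa_xV+V\pa_yV-\Delta_\e V$. We remove it by subtracting $\nabla_\e(\e\int_0^yR_2)$, which adds $-\e^2\pa_x\int_0^yR_2$ to the first component. The operator $1-\Pi$ gains a factor $\e^2$ at the cost of eight derivatives. The resulting residual $R$ has spectrum in $|k|\le2\e^{-1/4}$, where $e^{\rho\Phi}\ls1$. Hence $\|aR\|_*\ls\e^2$.

The error $w=(u^\e,\e v^\e)-\bar w$ satisfies
\begin{equation}\label{err}
\pa_tw-\Delta_\e w+\cT w+\nabla_\e p=-R-Q(w,w),\qquad \|\om|_{t=0}\|_{X^3_{AT_1}}\ls\e^2 .
\end{equation}
For the initial bound, use the first part of \eqref{hyp} on $|k|\le\e^{-1/4}$ and the second part on the remaining frequencies. The two-dimensional system \eqref{ANS} has a global strong solution, which propagates regularity in $x$. Since $\Phi$ is bounded for fixed $\e$, the following quantities on $(0,t)$, $t\le T_1$, are finite:
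\begin{gather*}
\cN=\|aQ(w,w)\|_*,\qquad \cY=\nm{(1+\Phi)aw}+\|m^2a\pa_y\om\|,\\
\cZ_i=\sup_{(0,t)}\|\jb D^{i-2}a\om\|+\|\jb D^{i-2}a\nabla_\e\om\|\qquad(i=1,2).
\end{gather*}

\textbf{Linear bounds.} Let $w_S$ be the free Stokes solution with data $w|_{t=0}$. Lemma \ref{lem:stokes} with the weight $\jb Da$ shows that $\|a\cT w_S\|_*\ls\e^2$, and that $w_S$ contributes $O(\e^2)$ to $\cY$. Proposition \ref{prop:weight}, applied to $w-w_S$, gives
\begin{equation}\label{Y}
\cY\ls\e^2+\cN .
\end{equation}
Next apply Lemma \ref{lem:stokes} to \eqref{err}. We have $\|\jb D^{i-2}a\cT w\|\ls\|\jb D^{i-1}aw\|+\|\jb D^{i-2}a\om\|$, and the last term is absorbed by means of \eqref{basic}. Thus
\begin{equation}\label{Z}
\cZ_1\ls\e^2+\cN,\qquad \cZ_2\ls\e^2+\cN+\|\jb Daw\| .
\end{equation}

\textbf{High frequencies.} Let $w_\sharp$ be $aw$ multiplied by a smooth cut-off which is $0$ for $|k|\le K_\e/2$ and $1$ for $|k|\ge K_\e$. Then $\|w_\sharp\|\ls\e^{4/7}\cY$ and $\|w_\sharp|_{t=0}\|\ls\e^{6/7}\e^2$. By Lemma \ref{lem:com} and \eqref{Y}, $w_\sharp$ solves the linearized equation with a nonnegative damping and a source of norm $O(\e^2+\cN)$. Since $|\jb{\cT w_\sharp,w_\sharp}|\ls\e^{-1}\|w_\sharp\|^2$, the energy identity gives
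\[
\|\nabla_\e w_\sharp\|^2\ls\|w_\sharp|_{t=0}\|^2+\e^{-1}\|w_\sharp\|^2+(\e^2+\cN)\|w_\sharp\|\ls\e^{1/7}(\e^2+\cN)^2 .
\]
So $\|\pa_xw_\sharp\|\ls\e^{-13/14}(\e^2+\cN)$. For $|k|\le K_\e$ we have $\jb k\ls\e^{-2/7}(1+\Phi)$. Therefore \eqref{Z} gives
\[
\cZ_2\ls\e^{-13/14}(\e^2+\cN).
\]

\textbf{Bootstrap.} By Lemma \ref{lem:prod},
\[
\cN\ls\e^{-1}\cZ_1\cZ_2\ls\e^{-27/14}(\e^2+\cN)^2 .
\]
The function $\cN$ is continuous in $t$ and vanishes at $t=0$. As long as $\cN\le\e^2$, we get $\cN\le C\e^{2+1/14}\le\e^2/2$. Hence $\cN\le\e^2$ on $[0,T_1]$, and $\cZ_1\ls\e^2$. Finally $\|w\|_{L^\infty}\ls\|\om\|_{X^1_0}$, and $\bar w-(u^p,\e v^p)$ and $\Omega-\pa_yu^p$ are $O(\e^2)$ in the norms of \eqref{rate}. This proves Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We check \eqref{hyp}. In case (i), $\Phi\le1$ on the spectrum of the data, and the truncation gains $\e^2$ at the cost of seven derivatives. In case (ii), use $\Phi(k)\le|k|^{2/3}$. In case (iii), $AT_1\Phi(k)=\min\{|k|/K_\e,1\}\log K_\e$, so that $e^{AT_1\Phi(k)}\ls\jb k$.
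\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Uniqueness follows from Corollary \ref{cor}(i), since two solutions with the same data are limits of the same family. We prove existence.

\smallskip
\textbf{Regularization.} Let $u^a=\sum_{j\le J}u_jt^j/j!$, and let $w^a=(u^a,\e v^a)$ be the associated field. Choose $T_0$ with $\pa_y^2u^a\ge\frac32\delta_0$ for $|t|\le T_0$. The function $f=(\mathfrak F(u^a)-\pa_tu^a)\mathbf 1_{t>0}$ lies in $H^J((-T_0,T_0)\times\cS)$. With $\lambda$ to be fixed below, solve
\[
\pa_tw+\lambda\Phi w-\Delta_\e w+Q(w^a,w)+Q(w,w^a)+Q(w,w)+\nabla_\e p=(f,0),\qquad w=0\ \text{ for }t\le0 .
\]
For $\e>0$ this is a two-dimensional Navier--Stokes system with lower order linear terms. Its solution exists up to $T_0$, and lies in $H^{21}$ in space-time if $J$ is large enough.

Sobolev norms are now taken on $(-T_0,t)\times\cS$. We make the bootstrap assumption $\|u\|_{H^{17}}\le\eta$. Here $\eta$ is so small that $\|u\|_{C^{15}}\le1$ and $U=u^a+u$ satisfies $\pa_y^2U\ge\delta_0$. Then $U$ is admissible on $[-T_0,t]$.

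\smallskip
\textbf{Tangential derivatives.} For $|\beta|\le18$, the field $e^{-\lambda t}\pa_\bx^\beta w$ solves the equation of Proposition \ref{prop:damp} for this $U$. Apart from $f$, its source is a sum of terms $e^{-\lambda t}(Q(w',w'')+Q(w'',w'))$. In these terms $w''$ is a tangential derivative of $w$ of order at most $17$, and $w'$ is a tangential derivative of $w^a$, or one of $w$ of order at most $9$. By \eqref{Tbound}, the quantity
\[
\mathcal G=\sum_{|\beta|\le18}\big(\nm{e^{-\lambda t}\pa_\bx^\beta w}+\|e^{-\lambda t}m^2\pa_y\pa_\bx^\beta\om\|\big)
\]
satisfies $\lambda^{1/2}\mathcal G\ls\|f\|_{H^{19}}+\mathcal G$. We fix $\lambda$ large, independently of $\e$, take $\e$ small, and let constants depend on $\lambda$ from now on. Then $\mathcal G\ls\|f\|_{H^{19}}$. Lemma \ref{lem:stokes} and \eqref{Tbound} give the same bound for $\pa_\bx^\beta(\pa_yu,\om,\pa_y\om)$ when $|\beta|\le17$.

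\smallskip
\textbf{Normal derivatives.} With $\Omega^a=\curl w^a$ we have $\pa_y^2u=\pa_y\om-\e^2\pa_x^2u$ and
\[
\pa_y^2\om=(\pa_t+\lambda\Phi-\e^2\pa_x^2)\om+U\pa_x\om+V\pa_y\om+u\pa_x\Omega^a+v\pa_y\Omega^a-\pa_yf .
\]
The four transport terms are $O(\|(u,\om)\|_{H^{16}})$ in $H^{15}$. Induction on the number of $y$-derivatives gives $\|(u,\om)\|_{H^{17}}\ls\|f\|_{H^{19}}+\|(u,\om)\|_{H^{16}}$. By interpolation, $\|u\|_{H^{17}}\ls\|f\|_{H^{19}}$.

The right side tends to zero with $t$. So the bootstrap closes on an interval $[0,T]$ independent of $\e$. As $\e\to0$, a subsequence of $u$ converges in $C^{15}$, and $\Phi u\to0$ in $L^2$. The limit of $u^a+u$ is the required solution. \qed

\begin{remark}\label{rem:data}
The compatibility conditions leave the data free away from the walls. Let $\mathcal H^n=H^n_xL^2_y\cap L^2_xH^{2n}_y$ with $n=4J$. On the subspace where $\pa_x\int_0^1u_0\,dy=0$, the map $u_0\mapsto(u_j|_{y=0,1})_{j\le J}$ is polynomial, with values in $\prod_jH^{n-j-1/4}(\T)^2$. It vanishes at the Poiseuille flow $\frac\gamma2(y^2-y)$, $\gamma>0$.

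Choose compactly supported profiles $\chi_j$ on $[0,\infty)$ with $\int\chi_j=0$ and $\chi_j^{(2l)}(0)=\delta_{jl}$ for $l\le J$. On the mode $k$, apply the differential of the map to $\ell^{2j}\chi_j(d_i/\ell)$, where $\ell=\eta\jb k^{-1/2}$. After rescaling the $l$-th trace by $\ell^{2l-2j}$, the resulting matrix is $\mathrm{Id}+O(\eta)$. For small $\eta$ the differential thus has a bounded right inverse, with values supported near the walls. By the implicit function theorem, every small zero-flux $\mathcal H^n$ perturbation of the Poiseuille flow satisfies \eqref{data} after a correction near the walls. Such data need not be $C^\infty$ in $x$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ar} V. I. Arnold, \emph{On an a priori estimate in the theory of hydrodynamical stability}, Izv. Vyssh. Uchebn. Zaved. Mat. (1966), no. 5, 3--5.
\bibitem{Br} Y. Brenier, \emph{Homogeneous hydrostatic flows with convex velocity profiles}, Nonlinearity 12 (1999), 495--512.
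\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, \emph{Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183; lemma numbers refer to arXiv:1808.08736.
\bibitem{DR} P. G. Drazin and W. H. Reid, \emph{Hydrodynamic Stability}, 2nd ed., Cambridge University Press, 2004.
\bibitem{GIM} D. G\'erard-Varet, S. Iyer and Y. Maekawa, \emph{Improved well-posedness for the Triple-Deck and related models via concavity}, arXiv:2205.15829.
\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, \emph{Optimal Prandtl expansion around concave boundary layer}, arXiv:2005.05022.
\bibitem{GMV} D. G\'erard-Varet, N. Masmoudi and V. Vicol, \emph{Well-posedness of the hydrostatic Navier--Stokes equations}, Anal. PDE 13 (2020), 1417--1455.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
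\bibitem{Gr} E. Grenier, \emph{On the derivation of homogeneous hydrostatic equations}, M2AN Math. Model. Numer. Anal. 33 (1999), 965--970.
\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, \emph{Spectral instability of general symmetric shear flows in a two-dimensional channel}, Adv. Math. 292 (2016), 52--110.
\bibitem{MW} N. Masmoudi and T. K. Wong, \emph{On the $H^s$ theory of hydrostatic Euler equations}, Arch. Ration. Mech. Anal. 204 (2012), 231--271.
\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, \emph{On the hydrostatic approximation of the Navier--Stokes equations in a thin strip}, Adv. Math. 372 (2020), 107293.
\bibitem{Re} M. Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 194 (2009), 877--886.
\bibitem{Ro} V. A. Romanov, \emph{Stability of plane-parallel Couette flow}, Funct. Anal. Appl. 7 (1973), 137--146.
\bibitem{WW} C. Wang and Y. Wang, \emph{Optimal Gevrey stability of hydrostatic approximation for the Navier--Stokes equations in a thin domain}, arXiv:2206.03873.
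\bibitem{WWZ} C. Wang, Y. Wang and Z. Zhang, \emph{Gevrey stability of hydrostatic approximate for the Navier--Stokes equations in a thin domain}, arXiv:2004.05537.
\end{thebibliography}
\end{document}
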